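\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\ep}{\varepsilon}
\newcommand{\nn}{\nonumber}
\newcommand{\tA}{\tilde A}
\newcommand{\tr}{{\rm tr}}

\title{The Two-Mass Contributions to the Operator Matrix Element $A_{Qg}$
at $O(\alpha_s^3)$ for General Values of $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The 3-loop contributions to the unpolarized massive operator matrix element $A_{Qg}$
which contain both a charm and a bottom loop are calculated analytically for all even
moments $N$ and any mass ratio. For both color factors and each heavy flavor, the
complete correction to sequential decoupling is one Mellin--Barnes integral whose kernel
is a trigonometric factor times an explicit rational function. The calculation is
performed in a plane wave background field.
\end{abstract}

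\section{Introduction}

Heavy quark production off gluons makes up a sizeable part of the structure function
$F_2(x,Q^2)$ at small $x$. Precise determinations of $\alpha_s$, of the quark masses and
of the gluon density therefore need it at $O(\alpha_s^3)$. For general $Q^2$ the Wilson
coefficients were computed at $O(\alpha_s^2)$ in \cite{NLO}. For $Q^2\gg m^2$ they
factorize into massless Wilson coefficients and massive operator matrix elements (OMEs)
\cite{Buza,BBK}, which also define the variable flavor number scheme. With one massive
quark, the 3-loop terms $O(N_FT_F^2)$ were found in \cite{NF}, and $A_{Qg}$ was completed
in \cite{single}.

At three loops a charm and a bottom loop can occur in the same graph, and the OMEs depend
on $\eta=m_c^2/m_b^2\simeq1/10$. Ablinger et al.\ calculated the moments $N=2,4$
\cite{N24} and $N=6$ \cite{N6} of $A_{Qg}$ up to $O(\eta^3)$. The dependence on both $N$
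and $\eta$ was later obtained analytically, in Mellin or momentum fraction space, for the
other two-mass OMEs \cite{two,PSgg}. For $A_{Qg}$, higher moments were generated in
expanded form, cf.~\cite{thesis,AQg}. The most advanced result is that of
Ref.~\cite{AQg}, see also \cite{VFNS}. It consists of a semi-analytic solution in momentum
fraction space for general $\eta$ and of fixed moments up to $N=2000$, some of them in
unexpanded form. Elliptic structures are reported there in both spaces. To our knowledge,
no formula valid for all $N$ and all $\eta$ has been given.

Such a formula is presented in Section~\ref{sec:res} and derived in
Sections~\ref{sec:pw}--\ref{sec:gr}. Section~\ref{sec:mom} contains special values and
the comparison with \cite{N24,N6}. The tools are known ones: the background field method
\cite{Abbott}, light-ray operators \cite{BB}, light-front spinors \cite{BKS}, and
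propagators \cite{Volkov} and polarization operators \cite{BMS} in a plane wave.
Mellin--Barnes integrals in the mass ratio were used for the other OMEs in
\cite{two,PSgg}.

\section{Two massive quarks of unequal mass at general $N$}
\label{sec:res}

Let the operator act on the flavor $Q$ of mass $m$, and let the second loop have flavor
$Q'$ and mass $m'$. We set $r=m'^2/m^2$ and $a_s=\alpha_s/(4\pi)$. With
$\overline{\rm MS}$ masses the renormalized OME through three loops reads
\begin{equation}
A_{Qg}=A_{Qg}^{\rm seq}+a_s^3T_F^2\,{\cal P}_Q(N,\eta),\qquad Q=c,b .
\label{eq:split}
\end{equation}
Here $A^{\rm seq}_{Qg}$ results from decoupling the two quarks one after the other. It is
an element of the product of the two single-mass matching matrices, with coupling and
charm mass converted by their decoupling relations. Its two-mass terms are a polynomial in
the mass logarithms, and they require only the 1- and 2-loop OMEs and the terms of
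Ref.~\cite{NF}. The remainder ${\cal P}_Q$ vanishes for $\eta\to0$ and enters $F_2$ with
the squared charge of $Q$. For every even $N\ge2$ we obtain
\begin{align}
{\cal P}_Q&=-\frac1{2\pi i}\int_{\gamma-i\infty}^{\gamma+i\infty}du\;r^u\,
\frac{\pi^3\cos\pi u}{\sin^3\pi u}\,R(N,u),
\label{eq:MB}\\
R(N,u)&=\frac{32\,(1-u)}{N(3-2u)(1-4u^2)}
\left[K_0+\Bigl\langle \frac yx\,K_S+K_W\Bigr\rangle\right],
\label{eq:R}
\end{align}
with $0<\gamma<1$ for $Q=b$ and $-1<\gamma<0$ for $Q=c$.

From now on $x$ and $y$ are Feynman parameters, $\bar x=1-x$ etc., and integrals over
$t,\rho,\zeta,\xi$ run from 0 to 1. The functions $K_S$ and $K_W$ are finite sums of
monomials, on which the bracket acts as
\begin{equation}
\langle x^i\bar x^jy^k\bar y^l\rangle=
\frac{(1+u)_i(1+u)_j}{(2+2u)_{i+j}}\;\frac{(1+u)_k(1-u)_l}{(k+l+1)!},
\qquad (a)_n=\frac{\Gamma(a+n)}{\Gamma(a)} .
\label{eq:av}
\end{equation}
We use the abbreviations
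\begin{gather}
V=\frac1{(N+1)(N+2)},\qquad Z=N^2+N+2,\qquad c_N=-\frac N{2(N+2)},\nn\\
\phi(\tau)=\tau^N-\frac{\tau^{N+1}+\bar\tau^{N+1}}{N+1},\qquad
\varpi(\zeta)=-1-\frac{u\,(\zeta^u-\zeta)}{2(1-u)^2}.
\end{gather}
The weight $\varpi$ enters only through its moments
\begin{equation}
\int d\zeta\,\varpi(\zeta)\,\zeta^j=-\frac1{j+1}-\frac u{2(1-u)(j+2)(j+1+u)} .
\label{eq:wmom}
\end{equation}

The first term in (\ref{eq:R}) is
\begin{align}
K_0&=(\theta_T-C_AV)\,K_T+\bigl[4\theta+C_A(4\lambda_N+2)\bigr]K_L,
\label{eq:K0}\\
K_T&=b_N\,\frac{2N(N+1+u)\,[Z+(6N+4)u+6u^2]}{(N+1)(N+u)},\nn\\
K_L&=b_N\left[\frac{2(N+1)}{N-1}-\frac{(N+1+u)(N+2+Nu)}{(N+1)(N+u)}\right],\nn\\
\theta_T&=-V\,\frac{2C_F(3-2u)[Z(1-u)-2u(1-2u)]+C_Au[Z(2-u)-2u(3-2u)]}
{4(1-u)(N+u)(N+1+u)},\nn\\
\theta&=(N+1+u)\,\theta_T+\theta_L,\qquad
\theta_L=uV\left[2C_F\frac{3-2u}{1-u}-C_A\right],\nn
\end{align}
with $b_N=\langle x^N\bar x\,y^N/\bar y\rangle$ and
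$\lambda_N=\int d\zeta\,\varpi(\zeta)\phi'(\bar\zeta)$.

For the second term let $w=xy$, $\tau_1=t\bar w$, $\tau_2=\tau_1+w$ and
$g=y+u+\bar y/\bar x$. Then
\begin{align}
K_S={}&C_F\biggl\{2g\left[\frac{\bar x^2}{\bar w^2}\bigl(c_N(1+w^N)-2G_-\bigr)
+\frac{c_Nw^N}{y^2}\right]-Vn_0\,\frac{\bar x+x\bar yw^N}{\bar w}\nn\\
&\qquad+\frac{4\bar x}{\bar w}\left[(N+1)\Bigl(\frac1{N+2}-G_+\Bigr)
+\frac uy\,(1-2G_++2G_-)\right]\biggr\}\nn\\
&+\frac{2(2C_F-C_A)}y\left[\frac{g\bar x}{\bar w}\Bigl(G_+-\frac{w^N}{N+2}\Bigr)
+(N+1)G_-\right]\nn\\
&+C_A\frac{x\bar xy}{\bar y}\biggl[\frac{g\bar x}{\bar w}
\bigl(\Lambda_+-\lambda_Nw^{N-1}\bigr)+\frac gy\lambda_Nw^{N-1}\nn\\
&\qquad\qquad\quad-(N+1)\Lambda_--\frac uy(\Lambda_++\Lambda_-)\biggr],
\label{eq:KS}\\
n_0={}&\frac2{y^2}\left[(y+u)^2+u+\frac{(1+u)\bar y}{x\bar x}\right]
+\frac{8Nu}y+2(N^2+3N+1),\nn\\
G_\pm={}&\frac12\int dt\,d\zeta\,\bigl[\phi(\tau_1+\zeta w)-\phi(\tau_{1,2})\bigr],\nn\\
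\Lambda_+={}&\int dt\,d\zeta\,\varpi(\zeta)\,\phi'(\tau_1+\bar\zeta w),\qquad
\Lambda_-=\int dt\,d\zeta\,\varpi(\zeta)\,\phi'(\tau_1+\zeta w).\nn
\end{align}

For the third term let $w_1=xy$, $w_2=\bar xy$, $\tau=xy+\bar y\rho$, and
$d_1=1-\tau$, $d_2=-\tau$, $d_3=\rho-\tau$. With
${\cal E}f=N\int d\rho\,f-f|_{\rho=0}$ one has
\begin{align}
K_W={}&-2y\Bigl[N(N+1)\!\int\! d\rho\,\hat X-2N\hat X|_{\rho=0}+2{\cal E}Y\Bigr]
-(2C_F-C_A)(y+u)\!\int\! d\rho\,\Omega^N_{12}\nn\\
&+\frac{4C_Ay}{\bar y}\int d\zeta\,\biggl\{\varpi(\zeta)
\Bigl[{\cal E}\,\Xi-\frac{\bar x}2(y+u)\!\int\! d\rho\,F\Bigr]\nn\\
&\qquad\qquad\qquad+\bigl[\varpi(\zeta)-\varpi(\bar\zeta)\bigr]\,\bar xy
\int d\rho\,\frac{\Xi-x(y+u)\Psi}{d_3}\biggr\},
\label{eq:KW}\\
\hat X={}&V\Bigl\{C_F\Bigl[\frac{\bar w_1}{w_1}d_1^N+\frac{\bar w_2}{w_2}d_2^N\Bigr]
+(2C_F-C_A)\Omega^{N+2}_{12}
+C_A\bigl[\Omega^{N+2}_{13}+\Omega^{N+2}_{23}-d_3^N\bigr]\Bigr\},\nn\\
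Y={}&-\frac{(2C_F-C_A)\Omega^{N+1}_{12}+C_A\Omega^{N+1}_{13}}{2(N+1)}
-C_F\frac{d_1^{N-1}}{2w_1},\nn\\
\Omega^n_{ij}={}&\frac{d_i^n+(-d_j)^n-(d_i-d_j)^n}{2d_id_j},\qquad
L_j=\frac{(d_j-\bar\zeta d_3)^N-(\bar\zeta d_3)^N}{2d_j},\nn\\
\Psi={}&\frac{L_1+L_2}2-L_3,\qquad
\Xi=-w_1\Psi+\frac{L_1}2-\frac N4(d_1-\bar\zeta d_3)^{N-1},\nn\\
F={}&\frac N{2d_1}\bigl[(d_1-\bar\zeta d_3)^{N-1}+(\bar\zeta d_3)^{N-1}\bigr].\nn
\end{align}
All divisions by $\bar w$ and $d_j$ are exact. For the explicit $1/d_3$ in (\ref{eq:KW})
this holds after the $\zeta$-integration. Hence $R$ is a finite sum of rational functions
of $u$.

Apart from $u=0$, the function $R$ is regular at the integers. Indeed, a zero of
$(2+2u)_{i+j}$ at a negative integer is cancelled by the numerator of (\ref{eq:av}). A
pole of (\ref{eq:wmom}) at $u=-j-1$ comes with at least $j+1$ powers of $y$, whose average
vanishes there. The poles of (\ref{eq:K0}) at $u=-N,-N-1$ cancel against $b_N$ and the
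numerators, and those at $u=1$ against the prefactor in (\ref{eq:R}). The remaining poles
are simple, lie at half-integers, and are removed by $\cos\pi u$. Since
$\pi^3\cos\pi u/\sin^3\pi u=\sum_k(u-k)^{-3}$, closing the contour for $\eta<1$ gives
\begin{equation}
{\cal P}_b=\frac12\sum_{k=1}^\infty\partial_u^2\bigl[\eta^uR(N,u)\bigr]_{u=k},\qquad
{\cal P}_c=-\frac12\sum_{k=1}^\infty\partial_u^2\bigl[\eta^uR(N,-u)\bigr]_{u=k}.
\label{eq:ser}
\end{equation}
Thus one rational function determines the power corrections of all orders for both
flavors. After partial fractioning, the series are summed with the help of
\begin{equation}
\sum_{k>j}\frac{\eta^{k-j}}{(k-j)^n}
=2^{n-1}\bigl[{\rm Li}_n(\sqrt\eta)-{\rm Li}_n(-\sqrt\eta)\bigr],
\qquad j\in\mathbb Z+\tfrac12 .
\end{equation}
Every moment is therefore polylogarithmic in $\sqrt\eta$. The integral (\ref{eq:MB})
converges exponentially for all $r>0$, which includes the case of equal masses.

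\section{Quark Lines in a Plane Wave}
\label{sec:pw}

An irreducible two-mass graph consists of the two quark loops joined by two gluon lines.
The external gluons, of momentum $p$ with $p^2=0$, are attached anywhere. After expansion
in $p$ the graphs add up to a finite sum of integrals
\[
\int\frac{d^Dk}{(k^2)^2}\,f(k^2/m^2)\,h(k^2/m'^2),\qquad D=4+\ep,
\]
over 1-loop functions. By gauge invariance both loops are at most logarithmically
divergent. Hence $f$ and $h$ behave at 0 and $\infty$ at most like powers of order $\ep$,
with corrections in integer powers, and the Mellin transform in $r$ has its poles within
$O(\ep)$ of the integers. Those near $u=0$ pinch the contour. They yield all poles in
$\ep$ and all terms of order $\eta^0$, which after renormalization form
$A^{\rm seq}_{Qg}$. On the line ${\rm Re}\,u=\gamma$ one may set $D=4$, and divergent
parameter integrals are defined by continuation in $u$. Terms which factorize into
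single-mass integrals, such as counterterms and reducible graphs, contain no powers of
$\eta$ and are dropped.

We treat the external gluons as a plane wave background of fixed color direction. Its
induced current vanishes, so the polarization tensor of $Q'$ is covariantly transverse.
The operator loop is transverse up to its one-point function, which gives a factorizing
term. We may therefore choose the gauge of the internal gluon freely and use current
conservation.

Let $\Delta$ be the light-like vector which contracts the operator, with $\Delta\cdot p=1$.
The phase $\tau$ of the wave serves as time, and the background is a transverse vector
$A(\tau)$. On a line with momentum $k$ and color charge $e$, the component $q=p\cdot k$ is
conserved, and the kinetic transverse momentum is $l(\tau)={\rm const}-eA(\tau)$. The local
operators are generated by two quark fields joined by a Wilson line along $\Delta$.

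At second order the background enters through $\cos(\tau-\tau')$. By boost invariance the
term $(\tau-\tau')^N$ contributes only to the $(N-1)$th power of the length of the Wilson
line, that is, to the $N$th moment. We may thus let the Wilson line run from $\tau=0$ to
$\tau=1$, pass to imaginary time, and evaluate all products of fields by the rule
\begin{equation}
A(\tau)\cdot A(\tau')\to-\tfrac12(\tau-\tau')^N .
\label{eq:rule}
\end{equation}
The overall factor is fixed below. On an interval of length $T$ let $[A]$ be the mean of
$A$ and $\tA=A-[A]$. Then (\ref{eq:rule}) gives
\begin{equation}
[\tA^2]=VT^N,\qquad \tA(0)\cdot\tA(T)=c_NT^N,\qquad \tA(0)^2=\frac{T^N}{N+2}.
\end{equation}

The quark field has two-component light-front parts $\psi$ and $\chi$ \cite{BKS}. The
components of its current along $p$, the transverse plane and $\Delta$ are
\[
J^p=\psi^\dagger\psi,\qquad
J_\perp=\psi^\dagger\sigma\chi+\chi^\dagger\sigma\psi,\qquad
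J^\Delta=2\chi^\dagger\chi .
\]
Let ${\cal D}=\sigma\cdot l+m\sigma_3$ and $s=1/(2q)$, and let a prime refer to the time
$\tau'=\tau+T$. With the proper time $\alpha=sT$ the Volkov propagators from $\tau$ to
$\tau'$ are
\begin{gather}
S_{\psi\psi}=U=\Theta(T)\,e^{-\alpha([l]^2+m^2+e^2VT^N)},\qquad
S_{\chi\psi}=s{\cal D}'U,\qquad S_{\psi\chi}=s{\cal D}U,\nn\\
S_{\chi\chi}=s^2{\cal D}'{\cal D}U-s\,\delta(T)
=s^2({\cal D}'-{\cal D}){\cal D}U+s\,\partial_\tau U .
\label{eq:prop}
\end{gather}

The light-ray operator is proportional to $\chi^\dagger(0)\chi(1)$. At one loop the
integral $\int dq\,(d^2l/\pi)\,\tr S_{\chi\chi}(1,0)$ has the logarithmic part
$(c_N-V)\int(ds/s)\,e^{-sm^2}$, and $c_N-V=-ZV/2$. The known result
$A^{(1)}_{Qg}=-4T_F(ZV/N)\ln(m^2/\mu^2)$ \cite{Buza} then fixes the normalization,
\begin{equation}
A_{Qg}=-\frac{8T_Fa_s}N\int_0^\infty dq\int\frac{d^2l}\pi\,
\tr\,S^{\rm full}_{\chi\chi}(1,0).
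\label{eq:norm}
\end{equation}
At a vertex with quark lines 1, 2 and gluon line 3 one has $e_1=e_2+e_3$. The color
averages are
\begin{equation}
e_1^2,\,e_2^2\to C_F,\qquad e_3^2\to C_A,\qquad e_1e_2\to C_F-\tfrac12C_A,\qquad
e_1e_3,\,-e_2e_3\to\tfrac12C_A .
\end{equation}

\section{Contributions due to the Second Quark Loop}

Consider the gluon line between $\tau$ and $\tau'=\tau+T$, with $\alpha_3=T/(2q_3)$, in the
light-cone gauge along $p$. A transverse gluon (T) couples to $j=l_3J^p/q_3-J_\perp$. Its
exchange has the weight $a_s\int(dq_3/q_3)(d^2l_3/\pi)\,U_3\;j'\cdot j$, where $U_3$ is the
massless $U$. In addition there is the instantaneous interaction
$4\pi\alpha_sJ^pJ^p/q_3^2$ (L).

The $Q'\bar Q'$ pair exists for a time $T'$, with momentum fractions $\xi,\bar\xi$ and
charges $e,\bar e$. Its center of mass propagates like the gluon. The relative momentum
$l_R$ has the proper time $\beta=T'/(2q_3\xi\bar\xi)$ and the charge
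$e_R=\bar\xi e-\xi\bar e$, so that $e_R^2\to C_F-\xi\bar\xi C_A$. In terms linear in $e_R$
one has $e_R\to(\bar\xi-\xi)e_3/2$, since the $d^{abc}$ part cancels under
$\xi\leftrightarrow\bar\xi$. Up to phases of the spin terms, the pair vertex is
\[
j^i=\frac\beta{T'}\bigl[(\xi-\bar\xi)l_R^i+i\sigma_3\epsilon^{ik}l_R^k+m'\sigma^i\bigr].
\]
The integral over $l_R$ and the spin trace give
\begin{equation}
2a_sT_F\int\frac{d\xi}\beta\,e^{-\beta(m'^2+e_R^2VT'^N)}\times
\begin{cases}
(\beta/T')^2\bigl[(\xi^2+\bar\xi^2)(\beta^{-1}+e_R^2c_NT'^N)+m'^2\bigr]&{\rm TT},\\
(\beta/T')\,(\bar\xi-\xi)\,e_R\,\tA&{\rm TL},\\
1&{\rm LL}.
\end{cases}
\label{eq:pair}
\end{equation}
Here $\tA$ refers to the lifetime of the pair and is taken at its T end. A T end is
integrated over its time. An L end lies at $\tau$ or $\tau'$ and supplies a factor $-2/q_3$.

We insert $e^{-\beta m'^2}=\int\frac{du}{2\pi i}\Gamma(-u)(\beta m'^2)^u$. The
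$\xi$-integrals are Beta functions. The time integrals are
$\int_0^TdT'(T-T')T'^n=T^{n+2}/((n+1)(n+2))$ for TT, and
\[
\int d\zeta\,\zeta^{u-1}\Bigl(A(\zeta)-\frac1\zeta\int_0^\zeta A\Bigr)
=\frac1{1-u}\int d\zeta\,(\zeta^u-\zeta)\,\dot A(\zeta)
\]
for TL. With $B=B(2-u,2-u)$, the product $j'\cdot j$ is then replaced by
\begin{equation}
{\cal W}=-8a_sT_FB\,\frac{\Gamma(-u)}u\,(\alpha_3m'^2)^u
\end{equation}
times
\begin{align}
&(1+\theta_T\alpha_3T^N)\,j'\cdot j
+\Bigl(\theta_LT^N-\frac u{\alpha_3}\Bigr)\frac{J'^pJ^p}{q_3^2}\nn\\
&\qquad-2(h_++f_3)\cdot j'J^p+2J'^p(h_-+f_3)\cdot j .
\label{eq:lc}
\end{align}
The vectors are $f_3=\alpha_3e_3(A(\tau')-A(\tau))/T$ and $h_\pm=\alpha_3e_3H_\pm$, with
\[
H_+=\int d\zeta\,\varpi(\zeta)\dot A(\tau+\zeta T),\qquad
H_-=\int d\zeta\,\varpi(\bar\zeta)\dot A(\tau+\zeta T).
\]
In terms of $I_n=\int d\xi\,(\xi\bar\xi)^{-u-n}e_R^2$ the coefficients are
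\[
\theta_T=\frac{uV[(Z-2u)I_1-2ZI_0]}{8B(N+u)(N+1+u)},\qquad \theta_L=\frac{uVI_0}B ,
\]
which evaluate to the expressions in Section~\ref{sec:res}.

Next we remove the light-cone singularities. Let
$\Gamma_0=J'_\perp\cdot J_\perp-J'^\Delta J^p-J'^pJ^\Delta$, and let
${\cal J}=l_3^2J^p/(2q_3)+q_3J^\Delta-l_3\cdot J_\perp$ be the current contracted with the
on-shell gluon momentum. From $l_3'-l_3=-2q_3f_3$ it follows that
\[
j'\cdot j=\Gamma_0-2f_3\cdot(J'_\perp J^p-J'^pJ_\perp)-2f_3^2J'^pJ^p
+({\cal J}'J^p+J'^p{\cal J})/q_3 .
\]
By current conservation the last term acts as $(2/q_3)J'^pJ^p\,\partial_T$ on the factor
${\cal W}(1+\theta_T\alpha_3T^N)$, at fixed $q_3$. This cancels the term $u/\alpha_3$ in
(\ref{eq:lc}) and turns $\theta_L$ into $\theta$. Hence (\ref{eq:lc}) is equivalent to
\begin{align}
\Gamma&=(1+\theta_T\alpha_3T^N)\Gamma_0+2(h_+\cdot J'_\perp J^p-J'^ph_-\cdot J_\perp)
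+\ell\,J'^pJ^p,
\label{eq:Gam}\\
\ell&=2f_3^2+4\theta\alpha_3^2T^{N-2}-\frac2{q_3}(h_+\cdot l_3'-h_-\cdot l_3).\nn
\end{align}
This expression contains all attachments of the external gluons to the second loop and to
the internal gluon lines.

\section{Contributions due to Self-Energy and Wilson Line Graphs}
\label{sec:gr}

The line (\ref{eq:Gam}) has either both ends on the quark line ($S$) or one end on the
Wilson line ($W$). The graph with both ends on the Wilson line factorizes and is dropped.
We parameterize the proper times by
\[
\alpha_1=\alpha\bar x,\qquad\alpha_2=\alpha x,\qquad\alpha_3=\alpha x\bar xy/\bar y .
\]
In $S$, line 2 is the inner quark line on the interval $I=[\tau_1,\tau_2]$, and the two
outer lines have the proper times $t\alpha_1$ and $\bar t\alpha_1$. In $W$, line 2 covers
$[0,\tau]$, line 1 covers $[\tau,1]$, and the gluon joins $\tau$ to the point $\rho$ of the
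Wilson line. The condition $q_1=q_2+q_3$ gives the values of $\tau_1,\tau_2$ and $\tau$
used in Section~\ref{sec:res}.

The Jacobian and the transverse Gaussian integral yield
$d^3\alpha/(\alpha_1\alpha_2+\alpha_1\alpha_3+\alpha_2\alpha_3)^2
=d\alpha\,dx\,dy/(\alpha^2x\bar x)$. For $S$ there is a further factor
$2q_2\alpha_1dt=\bar xy\,dt$. The integral in (\ref{eq:norm}) becomes
\begin{equation}
a_s\int\frac{du}{2\pi i}\int\frac{d\alpha}{\alpha^2}\,e^{-\alpha m^2}\int dx\,dy\;{\cal W}
\left[\frac yx\int dt\,n_S+\frac1{x\bar x}\int d\rho\,n_W\right].
\label{eq:meas}
\end{equation}
At second order in $A$, the numerators $n_{S,W}$ are $\alpha$ times a polynomial in
$M=\alpha m^2$. The $\alpha$-integral gives $\Gamma(u)(m^2)^{-u}$ and amounts to setting
$\alpha=1$, $M\to u$ and $M^2\to u(u+1)$. The weight $(x\bar xy/\bar y)^u$ gives the average
(\ref{eq:av}) times $B(1+u,1+u)\Gamma(1+u)\Gamma(1-u)$. With
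\[
B(2-u,2-u)\,B(1+u,1+u)=\frac{(1-u)\,\pi u\cot\pi u}{2(3-2u)(1-4u^2)}
\]
one obtains the prefactors in (\ref{eq:MB}) and (\ref{eq:R}). It remains to calculate the
numerators. The Gaussian covariances of the transverse momenta, summed over both
components, are
\[
l_1^2\to y+\frac{\bar y}{\bar x},\quad l_2^2\to y+\frac{\bar y}x,\quad l_1\cdot l_2\to y,\quad
l_1\cdot l_3\to\frac{\bar y}{\bar x},\quad l_2\cdot l_3\to-\frac{\bar y}x .
\]

\paragraph{Self-energy graph.}
Here $s_1=\bar x/\bar w$, $s_2=1/y$ and $s_3=\bar x/\bar y$. The term $\delta(T)$ of line 2
leads to a scaleless integral. Leaving aside the overall factor $1+\theta_T\alpha_3w^N$,
Eqs.~(\ref{eq:prop}) and (\ref{eq:Gam}) give the self-energy blocks
\begin{gather*}
\Sigma_{\psi\psi}=s_2^2\sigma^i{\cal D}_2'{\cal D}_2\sigma^i
+2s_2(\sigma\cdot h_+{\cal D}_2'-{\cal D}_2\,\sigma\cdot h_-)+\ell,\qquad
\Sigma_{\chi\chi}=2,\\
\Sigma_{\psi\chi}=-2s_2(\sigma\cdot l_2+2m\sigma_3)-2\sigma\cdot h_-,\qquad
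\Sigma_{\chi\psi}=-2s_2(\sigma\cdot l_2'+2m\sigma_3)+2\sigma\cdot h_+ .
\end{gather*}
On the outer lines we use the second form of $S_{\chi\chi}$ and its mirror image. The
derivative then moves an end of the Wilson line, and by homogeneity it gives a factor $-N$.
Two such derivatives give $N(N+1)$. Let $f_a=s_1e_1(A(\tau_1)-A(0))$ and
$f_b=s_1e_1(A(1)-A(\tau_2))$. Then $n_S$ is the Gaussian average of
\[
\tfrac12\,e^{-X}\,\tr\Bigl\{\bigl({\cal D}(1),\ {\cal D}(1)\,\sigma\cdot f_b-N\bigr)\,
\Sigma\begin{pmatrix}{\cal D}(0)\\-\sigma\cdot f_a\,{\cal D}(0)-N\end{pmatrix}\Bigr\},
\qquad N^2\to N(N+1).
\]
Let $\tA$ refer to $[0,1]$ and $\tA_I$ to $I$, and set $z=q_3/q_1=\bar y/\bar w$ and
$e_r=e_3-ze_1$. The total and the relative motion separate. The mean momenta are
\[
l_1\to-e_1\tA,\qquad l_2\to-\bar ze_1\tA+e_r\tA_I,\qquad l_3\to-ze_1\tA-e_r\tA_I ,
\]
and the exponent is
\[
X=s_1V\Bigl[e_1^2+\frac{e_r^2w^{N+1}}{z\bar z}\Bigr]
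=V\Bigl[C_F\frac{\bar x+x\bar yw^N}{\bar w}+C_A\alpha_3w^N\Bigr].
\]
At $A=0$ the trace equals
$2(y+M+\bar y/\bar x)(y+M+\bar y/x)/y^2+8NM/y+2(N^2+3N+1)$, which gives $n_0$. At second
order the terms with $h_+$ and $h_-$ are equal under $t\to\bar t$, and one finds
\begin{align}
n_S={}&(\theta_T\alpha_3w^N-X)\,n_0+g\,(2f_3^2+4\theta\alpha_3^2w^{N-2})
+\frac{2C_Fc_N}{y^2}\Bigl(y+u+\frac{\bar y}x\Bigr)\nn\\
&+2g\,v_1\cdot v_2-2(N+1)e_1\bigl[\tA(1)\cdot v_1+\tA(0)\cdot v_2\bigr]\nn\\
&+\frac{4u}ye_1\bigl[A(1)-A(0)\bigr]\cdot(f_a+f_b)\nn\\
&-2C_A\alpha_3H_-\cdot\Bigl\{gs_1\bigl[\tA(0)-\tA_I(\tau_1)\bigr]
+g(s_2+4s_3)\tA_I(\tau_1)\nn\\
&\qquad\qquad\qquad+(N+1)\tA(1)+\frac uy\bigl[A(1)-A(0)\bigr]\Bigr\},
\label{eq:nS}
\end{align}
where
\begin{align*}
v_1&=s_1e_1[\tA_I(\tau_2)-\tA(1)]-s_2e_2\tA_I(\tau_1),\\
v_2&=s_1e_1[\tA_I(\tau_1)-\tA(0)]-s_2e_2\tA_I(\tau_2).
\end{align*}
The third term of (\ref{eq:nS}) drops out, since $\langle(y+u+\bar y/x)/(xy)\rangle=0$.
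Eq.~(\ref{eq:rule}) implies
\[
\tA(0)\cdot\dot A(\tau)=-\tfrac12\phi'(\tau),\qquad
\tA(1)\cdot\dot A(\tau)=\tfrac12\phi'(\bar\tau).
\]
After the $t$-integration this gives
$\tA(0)\cdot\tA_I(\tau_{1,2})=\tA(1)\cdot\tA_I(\tau_{2,1})=G_\pm$ and
\[
H_-\cdot\tA(0)=-\tfrac12\Lambda_+,\qquad H_-\cdot\tA(1)=\tfrac12\Lambda_-,\qquad
H_-\cdot\tA_I(\tau_1)=-\tfrac12\lambda_Nw^{N-1}.
\]
Inserting these values into (\ref{eq:nS}) we obtain (\ref{eq:KS}), together with
\begin{equation}
(\theta_T-C_AV)\,\alpha_3w^Nn_0+\bigl[4\theta+C_A(4\lambda_N+2)\bigr]g\,\alpha_3^2w^{N-2}.
\label{eq:restS}
\end{equation}

\paragraph{Wilson line graph.}
The Wilson line has $J^p=-1$ and $J_\perp=J^\Delta=0$. For $\rho<\tau$ the quark vertex is
therefore $J^\Delta-2h_+\cdot J_\perp-\ell J^p$, with $T=\tau-\rho=-d_3$. By reflection the
same expression holds for $\rho>\tau$, with $q_3<0$. Let $[A]_i$ and $\tA_i$ refer to line
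$i$, and define
\[
F_i=\frac{A(\tau+d_i)-A(\tau)}{d_i},\qquad f_i=\alpha_ie_iF_i,\qquad
\Phi=e_1[A]_1-e_2[A]_2-e_3[A]_3 .
\]
Momentum conservation at the vertex reads $[l_1]-[l_2]-[l_3]=-\Phi$. Completing the square
gives the exponent $X=V\sum_i\alpha_ie_i^2d_i^N+x\bar xy\,\Phi^2$ and the mean momenta
\[
\nu_1=-w_1\Phi-e_1\tA_1,\qquad\nu_2=w_2\Phi-e_2\tA_2,\qquad\nu_3=\bar y\Phi-e_3\tA_3 .
\]
Let $E_1$ and $-E_2$ be the derivatives with respect to the upper and the lower end of the
Wilson line at fixed $\rho$. With $P_1={\cal D}(1)\,\sigma\cdot f_1-E_1$ and
$P_2=\sigma\cdot f_2\,{\cal D}(0)+E_2$, the numerator is the Gaussian average of
\[
\tfrac12\tr\bigl\{-2P_1P_2+2{\cal D}(1)\,\sigma\cdot h_+P_2-2P_1\,\sigma\cdot h_+{\cal D}(0)
-\ell\,{\cal D}(1){\cal D}(0)\bigr\}(1+\theta_T\alpha_3T^N)\,e^{-X},
\]
where the derivatives act on the whole expression. At second order this is
\begin{align}
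n_W={}&2E_1E_2(\theta_T\alpha_3T^N-X)-2E_2\,(f_1-h_+)\cdot\nu_1(1)
+2E_1\,(f_2+h_+)\cdot\nu_2(0)\nn\\
&-(y+u)\bigl[2f_1\cdot f_2+2h_+\cdot(f_1-f_2)+\ell|_{l_3=\nu_3}\bigr]\nn\\
&+\frac2T(h_+-h_-)\cdot\bigl[w_1\nu_2(0)-w_2\nu_1(1)\bigr].
\label{eq:nW}
\end{align}
The derivatives can be taken out of the $\rho$-integral at the cost of boundary terms.
Homogeneity then gives
\[
\int d\rho\,E_2f={\cal E}f,\qquad
\int d\rho\,E_1E_2f=N(N+1)\int d\rho\,f-Nf|_{\rho=0}-Nf|_{\rho=1}.
\]
The reflection $x\to\bar x$, $\rho\to\bar\rho$ exchanges lines 1 and 2, so that mirror
terms in (\ref{eq:nW}) are equal. From (\ref{eq:rule}) one has
\begin{gather*}
F_i\cdot F_j=\Omega^N_{ij},\qquad
F_i\cdot([A]_j-[A]_i)=-\frac{\Omega^{N+1}_{ij}}{N+1},\qquad
F_1\cdot\tA_1(1)=\tfrac12d_1^{N-1},\\
([A]_i-[A]_j)^2=V\bigl(2\Omega^{N+2}_{ij}-d_i^N-d_j^N\bigr).
\end{gather*}
These relations give $X=x\bar xy\hat X+C_AV\alpha_3T^N$ and $f_1\cdot\nu_1(1)=x\bar xyY$.
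At the point $\rho-\zeta d_3$ on the gluon line one finds, up to a constant which cancels,
$\dot A\cdot[A]_j=L_j$, and hence
\[
e_3\dot A\cdot\Phi=C_A\Psi,\qquad e_3\dot A\cdot\nu_1(1)=C_A\Xi,\qquad\dot A\cdot F_1=F .
\]
Inserting all this into $\int d\rho\,n_W/(x\bar x)$ we obtain (\ref{eq:KW}), together with
\begin{equation}
\int\frac{d\rho}{x\bar x}\Bigl\{2(\theta_T-C_AV)\alpha_3E_1E_2T^N
-\bigl[4\theta+C_A(4\lambda_N+2)\bigr](y+u)\alpha_3^2T^{N-2}\Bigr\}.
\label{eq:restW}
\end{equation}

Finally we add (\ref{eq:restS}), with its weight $y/x$, and (\ref{eq:restW}). Since
$T=y(x-\rho)$ and $E_1E_2T^N=-N(N-1)w_1w_2T^{N-2}$, their average is (\ref{eq:K0}) with
\[
K_T=\Bigl\langle\frac{x^N\bar xy^{N+1}}{\bar y}(yn_0-4N)\Bigr\rangle,\qquad
K_L=\Bigl\langle\frac{x^{N-1}\bar xy^N}{\bar y^2}
\Bigl[\bar xyg-\frac{2x(y+u)}{N-1}\Bigr]\Bigr\rangle .
\]
Eq.~(\ref{eq:av}) reduces these to the forms given in Section~\ref{sec:res}. This completes
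the derivation of (\ref{eq:MB}) and (\ref{eq:R}).

\section{Fixed Moments and Harmonic Sums}
\label{sec:mom}

For $N=2$ Eq.~(\ref{eq:R}) gives
\begin{align}
R(2,u)=\frac1{u(1-4u^2)(9-4u^2)}\Bigl[&\tfrac{16}9C_F
(48+39u-147u^2-52u^3+71u^4+21u^5)\nn\\
-{}&\tfrac23C_A(88+120u-120u^2-93u^3+28u^4+12u^5)\Bigr].
\end{align}
With $L=\ln\eta$, the series (\ref{eq:ser}) then yield
\begin{align}
{\cal P}_c+{\cal P}_b={}&C_F\Bigl[\eta\Bigl(\tfrac{448}{135}L^2-\tfrac{22976}{2025}L
-\tfrac{758944}{30375}\Bigr)
+\eta^2\Bigl(\tfrac{4768}{945}L^2-\tfrac{1028192}{99225}L
+\tfrac{169892864}{10418625}\Bigr)\Bigr]\nn\\
&+C_A\Bigl[\eta\Bigl(-\tfrac8{45}L^2-\tfrac{7184}{675}L+\tfrac{256304}{10125}\Bigr)
+\eta^2\Bigl(-\tfrac8{45}L^2-\tfrac{6008}{4725}L+\tfrac{1565036}{496125}\Bigr)\Bigr]\nn\\
&+\eta^3L^2\Bigl(\tfrac{23872}{8505}C_F-\tfrac{2552}{8505}C_A\Bigr)+O(\eta^3L).
\label{eq:N2}
\end{align}
All fourteen numbers are one half of the corresponding ones in \cite{N24}. For the single
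logarithms we compare moduli, since their sign depends on the labeling of the two masses.

The common factor 2 belongs to the normalization of the expressions in \cite{N24,N6}, as
their leading pole shows. In the notation of \cite{BBK}, the renormalization group requires
the triple pole
$\hat\gamma_{qg}^{(0)}(\hat\gamma_{qg}^{(0)}\gamma_{gq}^{(0)}
-2\beta_{0,Q}\gamma_{qq}^{(0)})/(3\ep^3)$
for the irreducible $C_FT_F^2$ graphs, summed over both flavor assignments. Its coefficient
is $-2048/81$ for $N=2$ and $-148808/10125$ for $N=4$. Twice these values are printed in
\cite{N24}.

The coefficient of $\eta^k\ln^2\eta$ in ${\cal P}_c+{\cal P}_b$ is $[R(N,k)-R(N,-k)]/2$. As
an example for general $N$ we take the color factor $C_F$ at $k=1$. At $u=1$ only the poles
of $\theta_T$ and $\theta$ contribute, with
\begin{gather*}
(1-u)\theta_T\to-V^2,\qquad(1-u)\theta\to V\frac{2N+1}{N+1},\\
K_T=-\frac{24N}{N+1},\qquad K_L=-\frac{24}{(N-1)(N+2)(N+4)} .
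\end{gather*}
At $u=-1$ one has $\langle y^k\rangle=0$ for $k\ge1$, $\langle1/x\rangle=1$ and
$\langle\bar x/x\rangle=0$. Then $K_0$ and $K_S$ drop out, the terms with $\hat X$ and $Y$
cancel, and $\langle K_W\rangle=2\int d\rho\,\Omega^N_{12}=2S_1(N-1)$, where $S_1$ is the
harmonic sum \cite{HSUM}. Thus
\begin{align}
R(N,1)\big|_{C_F}&=\frac{256V^2}N\left[\frac{4(2N+1)}{(N-1)(N+4)}-\frac N{N+1}\right],\nn\\
R(N,-1)\big|_{C_F}&=-\frac{128}{15N}\,S_1(N-1).
\end{align}
Further values of (\ref{eq:R}) are listed in the following table. The last row was
evaluated in decimal form.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ccc|cc|c}
$N$&$k$&color&$R(N,k)$&$R(N,-k)$&coefficient in \cite{N24,N6}\\\hline
4&1&$C_F$&$56/1125$&$-176/45$&$4456/1125$\\
4&1&$C_A$&$231/100$&$4823/2700$&$707/1350$\\
4&2&$C_F$&$2777/675$&$-2554/1575$&$27101/4725$\\
4&2&$C_A$&$116/525$&$16/21$&$-284/525$\\
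6&1&$C_F$&$64/25725$&$-2192/675$&$752432/231525$\\
6&1&$C_A$&$1.63777$&$1.46745$&$112669/661500\simeq0.17032$
\end{tabular}
\end{center}
In every row $R(N,k)-R(N,-k)$ equals the published coefficient of $\eta^k\ln^2\eta$, as
required by the normalization above. These comparisons test the sum over both flavors. A
comparison with the high moments of \cite{AQg} has not been made. The transformation of
(\ref{eq:MB}) to momentum fraction space and the polarized case are not treated here.

\end{document}
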